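\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathcal P}
\newcommand{\KK}{\mathcal K}
\newcommand{\s}{\mathfrak s}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gd}{\mathrm{gd}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\ugd}{\underline{\mathrm{gd}}}
\newcommand{\vgd}{\underline{\underline{\mathrm{gd}}}}

\title{Optimal dimensions of classifying spaces for discrete subgroups of Lie groups and for linear groups}
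\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a Lie group with finitely many components and maximal compact subgroup $K$. We prove that each discrete subgroup of $G$ has a classifying space with virtually cyclic stabilizers of dimension at most $\dim G/K+1$, and we determine when this dimension is needed. For countable neat subgroups of $\GL(n,\CC)$, discrete or not, we obtain the bound $\cd+1$. Both results extend to stabilizers of any given Hirsch length. The optimal bound for discrete subgroups of $\GL(n,\R)$ turns out to be $n(n+1)/2$ for $n=2,3,4$, and one less for every other $n$.
\end{abstract}

\section{Introduction}

Let $\F$ be a family of subgroups of a discrete group $\G$, that is, a non-empty collection closed under conjugation and passage to subgroups. A model for the classifying space $E_\F\G$ is a $\G$-CW-complex in which the fixed set of a subgroup is contractible if the subgroup lies in $\F$, and empty otherwise. We write $\gd_\F(\G)$ for the least dimension of a model. For the families of finite and of virtually cyclic subgroups we write $\ugd(\G)$ and $\vgd(\G)$. These are the families that occur in the Baum--Connes and Farrell--Jones conjectures.

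Every group satisfies $\vgd(\G)\geq\ugd(\G)-1$ (see \cite{LW}). L\"uck asked for which groups one also has $\vgd(\G)\leq\ugd(\G)+1$ (see \cite{Luck3}). This holds for virtually polycyclic groups \cite{LW}, but Degrijse and Petrosyan found finitely generated integral linear groups for which it fails by an arbitrarily large amount \cite{DP}. For a group acting properly by semisimple isometries on a proper CAT(0)-space $X$, one has $\vgd(\G)\leq\dim X+1$ (see \cite{Luck3}). Degrijse, K\"ohl and Petrosyan treated arbitrary discrete subgroups of $\GL(n,\R)$ and proved that $\vgd(\G)\leq m+1$, where $m$ is the dimension of the Zariski closure of $\G$ (see \cite[Theorem A]{DKP}).

We give the sharp form of the last result, remove the assumption of linearity, and allow larger stabilizers. For $r\geq1$, an \emph{$r$-family} of $\G$ is a family of virtually polycyclic subgroups of Hirsch length at most $r$ that is closed under commensurability. The virtually cyclic subgroups form a $1$-family, and the subgroups that are virtually $\Z^k$ with $k\leq r$ form an $r$-family. Let $c(\G)$ be the largest rank of a free abelian group that is central in some finite index subgroup of $\G$. For a Lie group $G$ with finitely many components and maximal compact subgroup $K$, put $d(G)=\dim G/K$.

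\begin{thma}
Let $\G$ be a discrete subgroup of a Lie group $G$ with finitely many components.
\begin{itemize}
\item[(a)] We have $\vgd(\G)\leq d(G)+1$. Equality holds if and only if $\G$ is cocompact and $c(\G)\geq2$.
\item[(b)] More generally, $\gd_\F(\G)\leq d(G)+r$ for every $r$-family $\F$. If equality holds, then $\G$ is cocompact and $c(\G)\geq r+1$. The converse is true whenever $\F$ contains all free abelian subgroups of rank at most $r$.
\end{itemize}
\end{thma}

Taking for $G$ the Zariski closure of $\G$ lowers the bound $m+1$ of \cite{DKP} by $\dim K$, and by one more outside the equality case. Bounds of the type in (b) were known for finitely generated abelian groups \cite{CMNP}, where they are sharp \cite{Leon}, and for virtually polycyclic groups \cite{Moreno}. For virtually abelian stabilizers and semisimple actions on CAT(0)-spaces, see \cite{Prytula}.

Our second result involves no ambient dimension and no discreteness. A subgroup of $\GL(n,\CC)$ is \emph{neat} if the eigenvalues of each of its elements generate a torsion-free subgroup of $\CC^\times$. Neat groups are torsion-free.

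\begin{thmb}
Let $\G$ be a countable neat subgroup of $\GL(n,\CC)$. Then $\gd_\F(\G)\leq\cd(\G)+r$ for every $r$-family $\F$. In particular, $\vgd(\G)\leq\cd(\G)+1$.
\end{thmb}

The group $\Z^{r+1}$ shows that this is sharp. As a consequence, L\"uck's inequality holds virtually for all finitely generated linear groups in characteristic zero.

\begin{corollary*}
Every finitely generated subgroup of $\GL(n,\CC)$ has a finite index subgroup $\G_0$ such that $\vgd(\Lambda)\leq\ugd(\Lambda)+1$ for all $\Lambda\leq\G_0$.
\end{corollary*}

By the examples of \cite{DP}, the passage to a finite index subgroup cannot be avoided. The proofs of these three results occupy Sections 2--4.

In Section 5 we return to discrete subgroups of $\GL(n,\R)$. For these, \cite{DKP} gives the uniform bound $n^2+1$. We find the best possible bound for every $n$.

\begin{thmc}
The maximum of $\vgd(\G)$ over all discrete subgroups $\G$ of $\GL(n,\R)$ equals $n(n+1)/2$ if $n\in\{2,3,4\}$, and $n(n+1)/2-1$ otherwise.
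\end{thmc}

The change at $n=5$ comes from Meyer's theorem on rational quadratic forms. We do not settle whether $\ugd(\G)<\infty$ implies $\vgd(\G)<\infty$ for arbitrary groups.

\section{A homotopy colimit construction}

The following model is a version, for chains of any length, of the push-out of L\"uck and Weiermann \cite[Theorem 2.3]{LW}. Iterations of that push-out were used in \cite{CMNP,Moreno,Prytula}.

Commensurability classes of virtually polycyclic subgroups of $\G$ are partially ordered, with $[L]\leq[H]$ if $L\cap H$ has finite index in $L$. Meets are given by $[L]\wedge[H]=[L\cap H]$. The least class is the class $0$ of finite subgroups, and the Hirsch length $h$ is strictly increasing. The stabilizer $\G_x$ of $x=[H]$ under conjugation is the commensurator of $H$. Let $\F_x$ be the family of all subgroups $L$ with $[L]\leq x$. We use the same symbol for a family and for its restriction to a subgroup.

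Fix an $r$-family $\F$, and let $\PP$ be the poset of classes of its members. The simplices of the order complex $|\PP|$ are the chains $\sigma$ in $\PP$. We write $\G_\sigma=\bigcap_{x\in\sigma}\G_x$ and
\[\delta(\sigma)=\dim\sigma+\gd_{\F_{\min\sigma}}(\G_\sigma).\]
Note that $\dim\sigma\leq r-h(\min\sigma)$.

For $x\in\PP$, put $\Omega_x=\coprod_{L\in\F_x}\G_x/L$, and let $\Omega=\coprod_{L\in\F}\G/L$. Let $\Omega(x)\subseteq\Omega$ be the set of points whose stabilizer lies in $\F_x$; it contains $\Omega_x$. Let $E$ be the realization of the simplicial set whose $k$-simplices are the $(k+1)$-tuples in $\Omega$, and let $E_x\subseteq E$ be defined in the same way from $\Omega(x)$. Then $E_x\subseteq E_y$ for $x\leq y$, and $E_x$ is a model for $E_{\F_x}\Lambda$ for every $\Lambda\leq\G_x$. Define the $\G$-CW-complex
\[Y=\bigcup_\sigma|\sigma|\times E_{\min\sigma}\ \subseteq\ |\PP|\times E.\]
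For a $\G$-invariant subcomplex $\KK$ of $|\PP|$, let $Y(\KK)$ be its preimage in $Y$.

\begin{lemma}\label{model}
The space $Y$ is a model for $E_\F\G$. Moreover, the following hold for invariant subcomplexes $\KK\subseteq\KK'$.
\begin{itemize}
\item[(a)] Suppose $\delta(\sigma)\leq k$ for all $\sigma\in\KK'\smallsetminus\KK$. If $Y(\KK)$ is $\G$-homotopy equivalent to a $\G$-CW-complex of dimension at most $k$, then so is $Y(\KK')$. In particular, $\gd_\F(\G)\leq\sup_\sigma\delta(\sigma)$.
\item[(b)] Suppose that $\KK'\smallsetminus\KK$ is invariantly partitioned into pairs $(\sigma',\sigma)$, where $\sigma'$ is a facet of $\sigma$ with $\min\sigma'=\min\sigma$, and all other facets of $\sigma$ lie in $\KK$. Then $Y(\KK)$ is a $\G$-deformation retract of $Y(\KK')$.
\end{itemize}
\end{lemma}

\begin{proof}
All stabilizers in $Y$ lie in $\F$. For $L\in\F$, the space $Y^L$ is the homotopy colimit of the contractible spaces $E_x^L$ over the poset of $L$-fixed classes $x\geq[L]$. This poset has the least element $[L]$, so $Y^L$ is contractible.

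The space $Y(\KK')$ is built from $Y(\KK)$ by attaching, in order of increasing $\dim\sigma$, the spaces $\G\times_{\G_\sigma}(|\sigma|\times E_{\min\sigma})$ along $\G\times_{\G_\sigma}(\partial|\sigma|\times E_{\min\sigma})$. By the gluing lemma and equivariant cellular approximation, we may replace each $E_{\min\sigma}$ by a $\G_\sigma$-model of least dimension. This gives (a). In (b), each $|\sigma|\times E_{\min\sigma}$ is attached along the product of a horn of $\sigma$ with $E_{\min\sigma}$, and we retract $|\sigma|$ onto that horn.
\end{proof}

We also need the familiar fact that a non-compact quotient saves one dimension (compare \cite{ADMS}). Let $G$ be a Lie group with finitely many components. Then $G/K$ is diffeomorphic to $\R^{d(G)}$ and is a model for $\underline E\Lambda$ for every discrete $\Lambda\leq G$ (see \cite[\S4]{Luck2}).

\begin{lemma}\label{spine}
If $\Lambda\leq G$ is discrete and not cocompact, then $\ugd(\Lambda)\leq d(G)-1$.
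\end{lemma}

\begin{proof}
Put $d=d(G)$. Triangulate $X=G/K$ equivariantly \cite{Illman}, so that the stabilizer of each simplex fixes it pointwise. Form the graph whose vertices are the orbits of $d$-simplices and whose edges are the orbits of those $(d-1)$-simplices that separate $d$-simplices in different orbits. It is connected, locally finite and infinite. Exhaust its vertices by finite sets $\emptyset=B_0\subseteq B_1\subseteq\cdots$ whose complements have only infinite components. For $v\in B_{j+1}\smallsetminus B_j$, let $e(v)$ be the first edge of a shortest path that avoids $B_j$ and leads from $v$ out of $B_{j+1}$. Direct $e(v)$ away from $v$. There are no directed cycles, and a directed path ending in $B_j$ lies in $B_j$. So there is a longest directed path ending at $v$; call its length the height of $v$.

Each simplex in the orbit $v$ has exactly one facet in the orbit $e(v)$. Removing the interiors of all $d$-simplices and of these facets leaves an invariant subcomplex $X_0$ of dimension less than $d$. Restoring the removed pairs in order of increasing height is a sequence of equivariant elementary expansions with union $X$. Hence $X_0\to X$ is a homotopy equivalence on all fixed sets.
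\end{proof}

\section{On commensurated subgroups in Lie groups and in neat groups}

We use the following known results, together with standard facts on algebraic groups from \cite{Borel}.
\begin{itemize}
\item[(F1)] Discrete solvable subgroups of a connected Lie group are finitely generated \cite{HN}. Hence discrete virtually solvable subgroups of a Lie group with finitely many components are virtually polycyclic.
\item[(F2)] (Auslander) Let $R$ be a closed connected solvable normal subgroup of a Lie group $M$. The closure of the image in $M/R$ of a discrete subgroup of $M$ has solvable identity component \cite[Theorem 8.24]{Rag}.
\item[(F3)] A virtually polycyclic group $\Delta$ has $\ugd(\Delta)=h(\Delta)$ \cite[Example 5.26]{Luck2}. Each commensurated subgroup of $\Delta$ has a finite index subgroup that is normal in $\Delta$ (Kropholler, see \cite[\S3]{CKRW}).
\item[(F4)] If $\Lambda\to Q$ is surjective and the preimage $T$ of each finite subgroup satisfies $\ugd(T)\leq k$, then $\ugd(\Lambda)\leq\ugd(Q)+k$ \cite[Proposition 5.1]{LW}.
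\end{itemize}

The idea of mapping a commensurator discretely into a semisimple group comes from \cite[\S3]{DKP}, where the discreteness is credited to Abels. Here we carry it out without linearity, and we compare the resulting dimensions with $d(G)$.

\begin{proposition}\label{structure}
Let $\Lambda$ be a discrete subgroup of a Lie group $G$ with finitely many components. There are a semisimple real algebraic group $S$ and a homomorphism $\pi:\Lambda\to S$ such that
\begin{itemize}
\item[(a)] $\pi(\Lambda)$ is discrete and $\Delta=\ker\pi$ is virtually polycyclic;
\item[(b)] every commensurated virtually polycyclic subgroup of $\Lambda$ has finite image in $S$;
\item[(c)] $h(\Delta)+d(S)\leq d(G)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathfrak g$ be the Lie algebra of $G$, and let $A\leq\GL(\mathfrak g)$ be the Zariski closure of $\Ad(\Lambda)$, with Lie algebra $\mathfrak a$. Let $\s$ be the quotient of $\mathfrak a$ by its solvable radical, and put $S=\mathrm{Aut}(\s)$. The closed subgroup $M=\Ad^{-1}(A)$ of $G$ contains $\Lambda$; it may have infinitely many components. Let $\pi$ be the composite $M\to A\to S$, and let $D$ be its kernel.

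The kernel of $A\to S$ is algebraic with solvable Lie algebra, and the kernel of $\Ad$ is virtually abelian. So $D$ is virtually solvable, and $\Delta=\Lambda\cap D$ is virtually polycyclic by (F1). The Lie algebra $\ad\mathfrak g$ has the same derived algebra as its algebraic hull \cite[Corollary 7.9]{Borel}. Thus $[\mathfrak a,\mathfrak a]\subseteq\ad\mathfrak g$, and the Lie algebra of $M$ maps onto $\s$. Therefore $\pi(M^\circ)=S^\circ$. By Zariski density, every $\pi(\Lambda)$-invariant subspace of $\s$ is an ideal. In particular,
\begin{equation}\label{zero}
\text{every $\pi(\Lambda)$-invariant solvable subalgebra of $\s$ is zero.}
\end{equation}
For a commensurated virtually polycyclic subgroup $H$, apply \eqref{zero} to the Lie algebra of the Zariski closure of $\pi(H)$. This proves (b).

The group $M'=M/D^\circ$ has Lie algebra $\s$. By (F2) and \eqref{zero}, the image $\Lambda'$ of $\Lambda$ in $M'$ is discrete. Put $\Lambda_1=\Lambda'\cap(M')^\circ$. Since $DM^\circ$ has finite index in $M$, the group $\Lambda'/\Lambda_1$ is virtually solvable. As $\s$ is perfect, the Zariski closure of $\pi(\Lambda_1)$ therefore contains $S^\circ$.

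Suppose that $\lambda_i\in\Lambda'$ and $\pi(\lambda_i)\to1$. Write $\lambda_i=u_iz_i$ with $u_i\to1$ and $z_i\in D/D^\circ$. The discrete normal subgroup $D/D^\circ$ centralizes $(M')^\circ$. So for $\gamma\in\Lambda_1$ the elements $\lambda_i\gamma\lambda_i^{-1}=u_i\gamma u_i^{-1}$ of $\Lambda'$ converge to $\gamma$, and are eventually equal to $\gamma$. The linear span of $\pi(\Lambda_1)$ in $\mathrm{End}(\s)$ is finite dimensional and contains $\ad\s$. Hence, for large $i$, the automorphism $\pi(\lambda_i)$ commutes with $\ad\s$ and is trivial. This proves (a).

For (c), choose a poly-$\Z$ subgroup $\Delta_0\leq\Delta\cap G^\circ$ of finite index, and use homology with coefficients in $\mathbb F_2$. The connected group $G^\circ$ is homotopy equivalent to the closed manifold $K^\circ$, and $\Delta_0$ acts trivially on its homology. The top corner of the spectral sequence $H_p(\Delta_0;H_q(G^\circ))\Rightarrow H_{p+q}(G^\circ/\Delta_0)$ gives
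\[H_{h(\Delta)+\dim K}(G/\Delta_0)\neq0.\]
By the Iwasawa decomposition, $S^\circ$ has a closed contractible subgroup $T$ of dimension $d(S)$. The bundle $G/D\to G/\pi^{-1}(T)$ has fibre $T$. So $G/D$ is homotopy equivalent to a manifold of dimension $\dim G-\dim D-d(S)$. The fibre of $G/\Delta_0\to G/D$ is a manifold of dimension $\dim D$. By the Serre spectral sequence, $H_i(G/\Delta_0)=0$ for $i>\dim G-d(S)$. Thus $h(\Delta)+\dim K\leq\dim G-d(S)$.
\end{proof}

\begin{proposition}\label{lie}
Let $\G$ be a discrete subgroup of a Lie group $G$ with finitely many components, and let $x$ be a class of virtually polycyclic subgroups of $\G$. Then $x$ contains a normal subgroup $N$ of $\G_x$, and $\gd_{\F_x}(\G_x)\leq d(G)-h(x)$.
\end{proposition}

\begin{proof}
Apply Proposition \ref{structure} to $\Lambda=\G_x$. By (b) and (F3), the class $x$ contains a normal subgroup of $\Delta$. Such subgroups are closed under products, so there is a largest one, $N$, and it is normal in $\Lambda$. The members of $\F_x$ in $\Lambda$ are the subgroups with finite image in $\Lambda/N$. Applying (F3) and (F4) to $\Lambda/N\to\pi(\Lambda)$ gives
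\[\gd_{\F_x}(\Lambda)\leq\ugd(\Lambda/N)\leq d(S)+h(\Delta)-h(N)\leq d(G)-h(x).\qedhere\]
\end{proof}

For non-discrete linear groups a class need not have a normal representative, as the subgroup $\Z$ of $\Z[1/2]\rtimes\Z$ shows. For neat groups we use a group of roots instead. We write $\hd$ for homological dimension over $\Z$. Torsion-free solvable groups satisfy $\hd=h$ (Stammbach, see \cite[Theorem 7.10]{Bieri}).

\begin{lemma}\label{roots}
Let $\Lambda\leq\GL(n,\CC)$ be neat with $\hd(\Lambda)<\infty$, and let $H$ be a commensurated virtually polycyclic subgroup. Put $I=\{g\in\Lambda\mid g^k\in H\text{ for some }k\geq1\}$.
\begin{itemize}
\item[(a)] The set $I$ is a normal subgroup of $\Lambda$, and $\F_{[H]}$ is the family of its finitely generated subgroups.
\item[(b)] We have $\hd(\Lambda/I)\leq\hd(\Lambda)$.
\end{itemize}
\end{lemma}

\begin{proof}
By neatness, every cyclic subgroup of $\Lambda$ has connected Zariski closure, and hence so does every subgroup. Commensurable subgroups therefore have the same closure. Thus $\overline H$ is connected, solvable and normalized by $\Lambda$. The group $B=\Lambda\cap\overline H$ contains $I$, and $\Lambda/B$ is torsion-free. By the Lie--Kolchin theorem, the unipotent elements of $B$ form a nilpotent normal subgroup $U$ with abelian quotient, and $B/U$ is torsion-free by neatness. The set $I$ is invariant under conjugation. Hence $U_0=U\cap I$, which is the isolator of $H\cap U$ in the nilpotent group $U$, is a normal subgroup of $\Lambda$ with $U/U_0$ torsion-free.

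(a) We first show that roots in $B/U_0$ are unique. Let $U_0\leq U_1\leq\dots\leq U$ lift the upper central series of $U/U_0$; its factors are torsion-free. Each $(U_{j+1}/U_j)\otimes\Q$ is a $B$-subquotient of the $\Q$-span $\mathfrak u$ of $\log U$, which has finite dimension $h(U)$. For $b\in B$, no eigenvalue of $\Ad b$ on $M_n(\CC)$ is a non-trivial root of unity. So $\theta=1+\Ad b+\dots+\Ad b^{k-1}$ is injective on $M_n(\CC)$, and hence invertible on $\mathfrak u$ and its subquotients. Suppose that $a^k\equiv b^k$ modulo $U_0$. Then $a=ub$ with $u\in U$. If $u\in U_{j+1}$, then the class of $a^kb^{-k}$ in $U_{j+1}/U_j$ is $\theta(u)$, so $u\in U_j$. By induction, $u\in U_0$.

Given $b\in B$ and $g\in I$, choose $k\geq1$ such that $g^k$ and $bg^kb^{-1}$ lie in $H$. They differ by an element of $H\cap U$. By uniqueness of roots, $g$ is central modulo $U_0$.

Now let $J$ be generated by $H$ and finitely many elements of $I$. Its image in $B/U_0$ is abelian, so $J_1=J\cap HU_0$ has finite index in $J$. Thus $J_1$ is generated by $H$ and finitely many elements of $U_0$. For a suitable $k$, these lie in $R=\langle u\in U\mid u^k\in H\cap U\rangle$. The group $R$ is normalized by $H$. It contains $H\cap U$ with finite index, since adjoining all $k$-th roots to a finitely generated torsion-free nilpotent group in its Mal'cev completion gives a finite index overgroup \cite[Chapter 6]{Segal}. So $H$ has finite index in $HR$, hence in $J_1$, and hence in $J$. This shows that $I$ is a subgroup whose finitely generated subgroups lie in $\F_{[H]}$. Conversely, every member of $\F_{[H]}$ is finitely generated and lies in $I$.

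(b) Homology commutes with directed unions, so we may assume that $\Lambda$ is finitely generated. Put $Q=\Lambda/I$ and $q=\hd(Q)$. We first show that $q$ is finite. The group $\Lambda/B$ embeds in the linear algebraic group $\overline\Lambda/\overline H$. Its unipotent subgroups have solvable preimages in $\Lambda$, so their Hirsch lengths are at most $\hd(\Lambda)$. By the theorem of Alperin and Shalen \cite{AS}, a finitely generated complex linear group with such a bound has finite virtual cohomological dimension. As $\Lambda/B$ is torsion-free, Serre's theorem gives $\cd(\Lambda/B)<\infty$. The group $B/I$ is torsion-free solvable of finite Hirsch length. Hence $q<\infty$.

The functor $H_q(Q;-)$ is left exact and non-zero on some module. If it is non-zero on the torsion submodule, then by direct limits and d\'evissage it is non-zero on an $\mathbb F_pQ$-module for some prime $p$. Otherwise, by left exactness, it is non-zero on the rationalized module. So there are a prime field $\mathbb F$ and an $\mathbb FQ$-module $M$ with $H_q(Q;M)\neq0$.

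Each finitely generated subgroup of $I$ is poly-$\Z$ of Hirsch length at most $h(H)$. Passing to the limit, $H_*(I;\mathbb F)$ has total dimension at most $2^{h(H)}$. Let $V=H_t(I;\mathbb F)$ be its top non-zero part. The Lyndon--Hochschild--Serre spectral sequence gives
\[H_{q+t}(\Lambda;V^*\otimes M)\cong H_q(Q;V\otimes V^*\otimes M).\]
The right-hand side is non-zero, because $M$ embeds in $V\otimes V^*\otimes M$. Thus $q\leq\hd(\Lambda)$.
\end{proof}

Let $\cd_\F$ denote Bredon cohomological dimension, that is, the projective dimension of the constant module $\underline\Z$ over the orbit category of $\F$. It does not increase on passing to subgroups.

\begin{proposition}\label{neat}
In the situation of Lemma \ref{roots}, if $\Lambda$ is countable, then $\cd_{\F_{[H]}}(\Lambda)\leq\hd(\Lambda)+1$.
\end{proposition}

\begin{proof}
Let $Q=\Lambda/I$ and $q=\hd(Q)$. Send a $\Z Q$-module $M$ to the Bredon module $\Lambda/L\mapsto M^L=M$. This functor is exact and commutes with direct limits. It sends $\Z Q$ to the direct limit of the free modules $\Z[-,\Lambda/J]$, where $J$ runs over the finitely generated subgroups of $I$. By Lazard's theorem it therefore preserves flatness, so $\underline\Z$ has a flat resolution of length $q$.

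The orbit category is countable, so $\underline\Z$ also has a resolution by countably generated free modules. Its $q$-th syzygy is flat and countably presented, and such modules have projective dimension at most one (see \cite{Nucinkis,Fluch}). Hence $\cd_{\F_{[H]}}(\Lambda)\leq q+1$, and Lemma \ref{roots}(b) applies.
\end{proof}

\section{The proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Part (a) is a special case of (b). Put $d=d(G)$. By Proposition \ref{lie}, every chain satisfies
\begin{equation}\label{count}
\delta(\sigma)\leq\dim\sigma+d-h(\min\sigma).
\end{equation}
So $\gd_\F(\G)\leq d+r$ by Lemma \ref{model}(a).

\emph{Necessity of the conditions.} Call $\sigma$ \emph{critical} if $\dim\sigma=r$ and $\G_\sigma$ is cocompact in $G$. By \eqref{count} and Lemma \ref{spine}, all other chains have $\delta(\sigma)\leq d+r-1$. If $\G$ is not cocompact, there are no critical chains, and $\gd_\F(\G)<d+r$.

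Suppose next that $c(\G)\leq r$. We will cancel the critical chains. Choose $A\cong\Z^{c(\G)}$ central in a finite index subgroup of $\G$, and put $z=[A]$. If the centralizer of an element $t$ has finite index, then $A$ and a power of $t$ are central in a common finite index subgroup. By maximality of the rank, a positive power of $t$ then lies in $A$. In particular, $z$ is $\G$-invariant.

Let $\sigma=(x_0<\dots<x_r)$ be critical. Then $h(x_j)=j$, and $\G_\sigma$ has finite index in $\G$. By Proposition \ref{lie}, $x_1$ contains a normal subgroup of $\G_{x_1}$. Passing to a characteristic subgroup, we may take it to be infinite cyclic. Its centralizer has finite index in $\G$, so $x_1\leq z$. Let $i=i(\sigma)\geq1$ be maximal with $x_i\leq z$. Comparing Hirsch lengths gives
\begin{equation}\label{meet}
x_i=x_{i+1}\wedge z\quad\text{if }i<r,\qquad x_i=z\quad\text{if }i=r.
\end{equation}
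Put $\sigma'=\sigma\smallsetminus\{x_i\}$. Then $\min\sigma'=\min\sigma=0$. The map $\sigma\mapsto\sigma'$ is equivariant, and it is injective by \eqref{meet}.

Suppose that $\tau\neq\sigma$ is critical and that $\tau'$ is a facet of $\sigma$. With $j=i(\tau)$, the chain $\tau$ arises from $\sigma$ by replacing $x_j$ by $y=x_{j+1}\wedge z$, or by $y=z$ if $j=r$. If $x_j\leq z$, then $x_j\leq y$, and so $x_j=y$, which is false. Hence $i(\sigma)<i(\tau)$.

Now build $|\PP|$ in three stages. Start with all chains of dimension less than $r$ other than the chains $\sigma'$. Then add the pairs $(\sigma',\sigma)$ in order of decreasing $i(\sigma)$. By the previous paragraph and Lemma \ref{model}(b), this does not change the $\G$-homotopy type of the preimage in $Y$. Finally, add the non-critical chains of dimension $r$. Lemma \ref{model}(a), applied to the first and last stages, gives $\gd_\F(\G)\leq d+r-1$.

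\emph{Sufficiency of the conditions.} Let $\G$ be cocompact with $c(\G)\geq r+1$, and let $\F$ contain all free abelian subgroups of rank at most $r$. A model for $\G$ is a model for each of its subgroups. So we may assume that $\G\leq G^\circ$ and that $\G$ has a central subgroup $A\cong\Z^{r+1}$. Filtering $Y/\G$ by the skeleta of $|\PP|$ gives a spectral sequence
\[E^1_{p,q}=\bigoplus_\sigma H_q(E_{\min\sigma}/\G_\sigma;\Q)\ \Longrightarrow\ H_{p+q}(Y/\G;\Q),\]
where $\sigma$ runs over the orbits of $p$-simplices. By Proposition \ref{lie}, it vanishes unless $p\leq r$ and $q\leq d$, and only chains containing $0$ contribute to the row $q=d$. A $\G$-fixed chain containing $0$ contributes $H_d(\G\backslash G/K;\Q)\cong\Q$.

The non-empty proper subsets of a basis of $A$ generate $\G$-fixed classes in $\PP$. These span the barycentric subdivision of the boundary of an $r$-simplex. Take the cone with vertex $0$ over a reduced fundamental cycle of this sphere. It is a non-zero element of $E^1_{r,d}$. Its simplicial boundary involves only chains that avoid $0$, so it is a $d^1$-cycle. No further differential enters or leaves the corner $(r,d)$. Hence $H_{d+r}(Y/\G;\Q)\neq0$, and $\gd_\F(\G)\geq d+r$.
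\end{proof}

\begin{proof}[Proof of Theorem B]
We may assume that $e=\cd(\G)$ is finite and positive. If $\min\sigma=0$, then $\dim\sigma\leq r$ and $\cd_{\F_0}(\G_\sigma)\leq e$, since $\G$ is torsion-free. If $x=\min\sigma\neq0$, then $\dim\sigma\leq r-1$, and $\cd_{\F_x}(\G_\sigma)\leq e+1$ by Proposition \ref{neat} applied to $\G_x$.

Let $Y_p$ be the preimage in $Y$ of the $p$-skeleton of $|\PP|$. For every Bredon module $M$,
\[H^k_\G(Y_p,Y_{p-1};M)\cong\prod_\sigma H^{k-p}_{\G_\sigma}(E_{\min\sigma};M),\]
where $\sigma$ runs over the orbits of $p$-simplices. These groups vanish for $k>e+r$, so $\cd_\F(\G)\leq e+r$. Since $\gd_\F(\G)\leq\max\{3,\cd_\F(\G)\}$ by \cite[Theorem 0.1]{LM}, only the case $e=r=1$ remains. In that case $\G$ is free by the Stallings--Swan theorem, and $\G_x$ is cyclic for $x\neq0$. So $\delta(\sigma)\leq2$ for all $\sigma$, and Lemma \ref{model}(a) applies.
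\end{proof}

\begin{proof}[Proof of the Corollary]
A finitely generated subgroup of $\GL(n,\CC)$ has a neat subgroup $\G_0$ of finite index \cite[Theorem 6.11]{Rag}. Every $\Lambda\leq\G_0$ is countable and neat, and satisfies $\cd(\Lambda)\leq\ugd(\Lambda)$. Now apply Theorem B.
\end{proof}

Finiteness of $\vgd$ passes to finite index overgroups \cite[Theorem 2.4]{Luck1}. Together with \cite{AS}, Theorem B therefore also recovers \cite[Theorem B]{DKP}, with no use of its hypothesis of integral characteristic.

\section{The case of $\GL(n,\R)$}

Let $n\geq2$, $G=\GL(n,\R)$ and $d=d(G)=n(n+1)/2$. The answer is governed by the centralizer of the elementary matrix $E_{1n}$. This is the group $C=\R^\times\times J$, where $\R^\times$ denotes the scalars and
\[J=\left\{\begin{pmatrix}1&\xi&a\\0&g&w\\0&0&1\end{pmatrix}\ \middle|\ g\in\GL(n-2,\R),\ w\in\R^{n-2},\ \xi\in(\R^{n-2})^*,\ a\in\R\right\}.\]
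One has $d(C)=d-1$. We use the following theorem of Mostow. If a connected Lie group has a Levi subgroup without compact factors, then each of its lattices meets the nilradical in a lattice (see \cite[Corollary 8.28]{Rag} and \cite{Geng}).

\begin{lemma}\label{lattice}
The group $C$ has a cocompact discrete subgroup if and only if $n\leq4$. For $n\leq4$ it has one whose centre contains $\Z^2$.
\end{lemma}

\begin{proof}
Let $n\leq4$. Over $\Q(\sqrt2)$, with its Galois conjugation, consider the hermitian form $f=x_1\bar x_n+x_n\bar x_1+f_0$. Here $f_0$ is $0$, $x_2\bar x_2$ or $x_2\bar x_2-3x_3\bar x_3$, according as $n=2$, $3$ or $4$. As a form in $n-2$ variables, $f_0$ is anisotropic, because $3$ is inert in $\Q(\sqrt2)$ and hence is not a norm.

The unitary group of $f$ is a $\Q$-group. Since $\Q(\sqrt2)\otimes\R\cong\R\times\R$, its real points are identified with $\GL(n,\R)$. The stabilizer of the first basis vector is a $\Q$-subgroup with real points $J$. Its reductive quotient is the unitary group of $f_0$, which is $\Q$-anisotropic. By the compactness criterion \cite[Theorem 4.12]{PR}, its matrices with entries in $\Z[\sqrt2]$ form a cocompact lattice $J_\Z$ in $J$. Then $\langle2\,\mathrm{Id}\rangle\times J_\Z$ is a cocompact lattice in $C$. Its centre contains $2\,\mathrm{Id}$ and $\mathrm{Id}+\sqrt2E_{1n}$.

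Now let $k=n-2\geq3$, and suppose that $\Lambda$ is a cocompact lattice in $C^\circ$. The nilradical $N$ of $C^\circ$ is the product of the positive scalars and a Heisenberg group, and $C^\circ/N=\GL^+(k,\R)$. By Mostow's theorem, $\Lambda\cap N$ is a lattice in $N$. Its image $W_\Z$ in
\[W=N/Z(N)=\R^k\oplus(\R^k)^*\]
is a $\Lambda$-invariant lattice \cite[Proposition 2.17]{Rag}.

A $\Lambda$-invariant quadratic form on $W$ has a compact orbit under $\GL^+(k,\R)$. It is therefore fixed by all $\R$-diagonalizable one-parameter subgroups, and these generate $\GL^+(k,\R)$. So the space of $\Lambda$-invariant quadratic forms is the line spanned by $\beta(w,\xi)=\xi(w)$. This space is defined by rational equations with respect to $W_\Z$. Hence a non-zero multiple of $\beta$ is rational.

By Meyer's theorem, an indefinite rational quadratic form in at least five variables is isotropic \cite[Chapter IV]{Serre}. Since $\beta$ has signature $(k,k)$, there is a non-zero $(w,\xi)\in W_\Z$ with $\xi(w)=0$. Contracting $\ker\xi$ and expanding a complement shows that the $C^\circ$-orbit of $(w,\xi)$ accumulates at $0$. But $C^\circ=\Theta\Lambda$ for a compact set $\Theta$, so this orbit lies in $\Theta\cdot(W_\Z\smallsetminus\{0\})$, which is bounded away from $0$. This is a contradiction.
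\end{proof}

\begin{lemma}\label{gl}
Let $\G\leq G$ be discrete, and let $x$ be a class of infinite virtually cyclic subgroups that contains no group of scalars. Then $\ugd(\G_x)\leq d-1$. If $n\geq5$, then $\ugd(\G_x)\leq d-2$.
\end{lemma}

\begin{proof}
By Proposition \ref{lie}, $x$ contains an infinite cyclic normal subgroup $\langle t\rangle$ of $\G_x$. So each element of $\G_x$ conjugates $t$ to $t^{\pm1}$. We distinguish three cases, according to the minimal polynomial of $t$ over $\R$.

Suppose that it has at least two distinct irreducible factors. Then $\G_x$ permutes the primary components of $t$, whose dimensions we call $n_i$. So $\G_x$ lies in a finite extension of $\prod_i\GL(n_i,\R)$, and $\ugd(\G_x)\leq\sum_in_i(n_i+1)/2\leq d-(n-1)$.

Suppose that it is a power of an irreducible quadratic. Then $\G_x$ normalizes the copy of $\CC$ in $M_n(\R)$ generated by the semisimple part of $t$. So $\G_x\leq\GL(n/2,\CC)\rtimes\Z/2$, and $\ugd(\G_x)\leq n^2/4\leq d-2$.

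In the remaining case, $t=\lambda\exp X$ with $\lambda$ real and $X\neq0$ nilpotent. Let $\nu$ be the last non-zero power of $X$, and let $\rho$ be its rank. Then $\nu^2=0$, and $\G_x$ lies in the algebraic group $L=\{g\mid g\nu g^{-1}=\pm\nu\}$. Let $P$ be the parabolic subgroup stabilizing $\operatorname{im}\nu\subseteq\ker\nu$; it has $d(P)=d$. The centralizer of $\nu$ consists of those elements of $P$ whose actions on $\R^n/\ker\nu$ and on $\operatorname{im}\nu$ correspond under $\nu$. Hence $d(L)=d-\rho(\rho+1)/2$. This proves the lemma unless $\rho=1$ and $n\geq5$. In that case $L$ contains a conjugate of $C$ with finite index. By Lemma \ref{lattice}, $\G_x$ is not cocompact in $L$, and Lemma \ref{spine} gives $\ugd(\G_x)\leq d-2$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Discrete subgroups of $\GL(1,\R)$ are virtually cyclic, so the maximum for $n=1$ is $0$. Let $n\geq2$, and put $b=d$ if $n\leq4$ and $b=d-1$ if $n\geq5$.

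Let $\G\leq G$ be discrete, and let $\F$ be the family of its virtually cyclic subgroups. Then $|\PP|$ is a star with centre $0$. By Proposition \ref{lie}, each vertex $x\neq0$ has $\delta(x)\leq d-1$. By Lemma \ref{gl}, each edge $(0<x)$ has $\delta\leq b$, unless $x$ contains a group of scalars. There is at most one such class $z$, and it is $\G$-invariant.

If $z$ exists, start with the vertices $x\neq0$. Add the vertex $0$ together with the edge $(0<z)$ by Lemma \ref{model}(b), and then add the other edges by Lemma \ref{model}(a). If $z$ does not exist, then $\G$ is not cocompact, by Mostow's theorem applied to $G^\circ=\R_{>0}\times\mathrm{SL}(n,\R)$. So $\delta(0)\leq d-1$ by Lemma \ref{spine}, and Lemma \ref{model}(a) applies to all chains. In both cases $\vgd(\G)\leq b$.

It remains to attain $b$. For $n\leq4$, the lattice in $C$ from Lemma \ref{lattice} has $\vgd=d(C)+1=d$ by Theorem A(a). For $n\geq5$, let $\G$ be the product of $\langle2\,\mathrm{Id}\rangle$ and a torsion-free cocompact lattice in $\mathrm{SL}(n,\R)$, which exists by \cite{Borel2}. It is the fundamental group of a closed aspherical $d$-manifold. Hence $\vgd(\G)\geq\ugd(\G)-1=d-1$.
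\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} R. Alperin and P. Shalen, \emph{Linear groups of finite cohomological dimension}, Invent. Math. 66 (1982).
\bibitem{ADMS} J. Aramayona, D. Degrijse, C. Mart\'inez-P\'erez and J. Souto, \emph{Geometric dimension of lattices in classical simple Lie groups}, arXiv:1504.02607.
\bibitem{Bieri} R. Bieri, \emph{Homological dimension of discrete groups}, 2nd ed., Queen Mary College Mathematics Notes, 1981.
\bibitem{Borel2} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology 2 (1963).
\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.
\bibitem{CKRW} P.-E. Caprace, P. Kropholler, C. Reid and P. Wesolek, \emph{On the residual and profinite closures of commensurated subgroups}, arXiv:1706.06853.
\bibitem{CMNP} G. Corob Cook, V. Moreno, B. Nucinkis and F. Pasini, \emph{On the dimension of classifying spaces for families of abelian subgroups}, arXiv:1604.05889.
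\bibitem{DKP} D. Degrijse, R. K\"ohl and N. Petrosyan, \emph{Classifying spaces with virtually cyclic stabilizers for linear groups}, arXiv:1402.4749.
\bibitem{DP} D. Degrijse and N. Petrosyan, \emph{Geometric dimension of groups for the family of virtually cyclic subgroups}, J. Topol. 7 (2014).
\bibitem{Fluch} M. Fluch, \emph{On Bredon (co-)homological dimensions of groups}, thesis, arXiv:1009.4633.
\bibitem{Geng} A. Geng, \emph{When are radicals of Lie groups lattice-hereditary?}, arXiv:1501.04216.
\bibitem{HN} K. H. Hofmann and K.-H. Neeb, \emph{Solvable subgroups of locally compact groups}, TU Darmstadt preprint 2536 (2008).
\bibitem{Illman} S. Illman, \emph{Existence and uniqueness of equivariant triangulations of smooth proper $G$-manifolds with some applications to equivariant Whitehead torsion}, J. Reine Angew. Math. 524 (2000).
\bibitem{Leon} P. L. Le\'on \'Alvarez, \emph{Classifying spaces for families of abelian subgroups of braid groups, RAAGs and graphs of abelian groups}, Glasg. Math. J. 66 (2024).
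\bibitem{Luck1} W. L\"uck, \emph{The type of the classifying space for a family of subgroups}, J. Pure Appl. Algebra 149 (2000).
\bibitem{Luck2} W. L\"uck, \emph{Survey on classifying spaces for families of subgroups}, Progr. Math. 248 (2005).
\bibitem{Luck3} W. L\"uck, \emph{On the classifying space of the family of virtually cyclic subgroups for CAT(0)-groups}, M\"unster J. Math. 2 (2009).
\bibitem{LM} W. L\"uck and D. Meintrup, \emph{On the universal space for group actions with compact isotropy}, Contemp. Math. 258 (2000).
\bibitem{LW} W. L\"uck and M. Weiermann, \emph{On the classifying space of the family of virtually cyclic subgroups}, Pure Appl. Math. Q. 8 (2012).
\bibitem{Moreno} V. Moreno, \emph{Classifying spaces for chains of families of subgroups}, thesis, arXiv:1911.01893.
\bibitem{Nucinkis} B. Nucinkis, \emph{On dimensions in Bredon homology}, Homology Homotopy Appl. 6 (2004).
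\bibitem{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.
\bibitem{Prytula} T. Prytu\l a, \emph{Bredon cohomological dimension for virtually abelian stabilisers for CAT(0) groups}, J. Topol. Anal. 13 (2021).
\bibitem{Rag} M. S. Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.
\bibitem{Segal} D. Segal, \emph{Polycyclic groups}, Cambridge University Press, 1983.
\bibitem{Serre} J.-P. Serre, \emph{A course in arithmetic}, Springer, 1973.
\end{thebibliography}

\end{document}
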